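\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Wt}{Wt}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\q}{/\!\!/}
\calclayout

\begin{document}
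\title{Chief Factors, Fusion Rules and Property F}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weakly group-theoretical braided fusion categories are known to have property $F$: their braid group representations have finite image. Membership in this class is defined through Morita equivalence, so it appears to depend on the associativity constraint. We prove that it depends only on the fusion rules. A weakly integral braided fusion category is weakly group-theoretical if and only if every balanced chief factor of its fusion ring has prime power order, where balanced means that the factor and its dual have the same weights. Hence any braided fusion category with the fusion rules of a weakly group-theoretical braided category has property $F$. We also prove that the fusion rules of a braided fusion category decide whether it is solvable and, in the weakly integral case, determine the non-abelian chief factors of its gauge group.
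\end{abstract}
\maketitle

\section{Introduction}

A braided fusion category has \emph{property $F$} if the braid group representations attached to its objects have finite image. Naidu and Rowell \cite{NR} conjectured that this happens exactly when the category is weakly integral. If so, property $F$ can be read from the fusion rules. Gustafson, Rowell and Ruan \cite{GRR} verified this prediction for the fusion rules of $SO(N)_2$ with $N$ odd, using an enumeration of the unitary modular categories with those rules. As a step towards the conjecture, they proposed to show that among braided fusion categories with given fusion rules either all have property $F$ or none does \cite[Section 6]{GRR}. Since then Green and Nikshych \cite{GN} have proved property $F$ for all weakly group-theoretical braided fusion categories. Conversely, property $F$ has been shown to imply weak integrality for modular categories \cite{LR2,ABCPT} and for pseudo-unitary braided categories \cite{LR2}. The theorem of Green and Nikshych does not settle the proposal of \cite{GRR}, even for the categories it covers, because its hypothesis is a condition on the category and not on its fusion ring.

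In this article we show that this hypothesis is a condition on the fusion ring after all. The fusion ring of a braided fusion category has a Jordan--H\"older series. Each of its chief factors carries two lists of positive numbers, the weights and the dual weights, which for $\Rep(G)$ come from squares of character degrees and from class sizes. We call a factor \emph{balanced} if the two lists agree. Our main result, Theorem \ref{main}, says that a braided fusion category is weakly group-theoretical if and only if it is weakly integral and its balanced chief factors have prime power order. Thus if one braided categorification of a fusion ring is weakly group-theoretical then all of them are, and all have property $F$. No classification of the categorifications is needed. We deduce that solvability of a braided fusion category is also determined by its fusion rules. Our second result, Theorem \ref{gauge}, recovers from the fusion rules the non-abelian chief factors of the group that has been gauged.

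The closest earlier work is that of Escañuela Gonz\'alez and Natale \cite{EN}, who asked whether fusion rules determine solvability and treated several families. Natale \cite{Na} proved that the $S$-matrix of the Drinfeld center determines solvability among categories already known to be weakly group-theoretical, and we rely on her description of their cores. Quotients and Jordan--H\"older series are standard for table algebras \cite{Bl}. Our use of centralizers as complements is a relative form of M\"uger's factorization theorem \cite{Mu}, compare \cite[Section 5]{DGNO}. The comparison of squared degrees with class sizes has precedents in the work on transposable character tables \cite{AHO} and in \cite{GL}. It is through this comparison that we use the classification of finite simple groups.

We do not prove the property $F$ conjecture. We carry out the proposal of \cite{GRR} for every fusion ring that has a weakly group-theoretical braided categorification. For any other fusion ring, our results do not decide property $F$.

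\section{Preliminaries}\label{prelim}

We work over $\mathbb{C}$ and refer to \cite{EGNO} for the general theory. ``Subcategory'' always means fusion subcategory, and $\mA\vee\mB$ is the subcategory generated by $\mA$ and $\mB$. All dimensions are Frobenius--Perron dimensions. We write $d_X$ for the dimension of an object, and $\dim S=\sum_{X\in S}d_X^2$ for a set $S$ of simple objects. A fusion category $\mC$ is \emph{weakly integral} if $\dim\mC:=\dim\Irr(\mC)$ is an integer.

\subsection{Weakly group-theoretical categories and gauging}

A fusion category is \textbf{weakly group-theoretical} if it is Morita equivalent to a category obtained from $\Vect$ by a sequence of group extensions. It is \textbf{solvable} if the groups can be taken cyclic. Such categories are weakly integral. We use the following results of \cite[Propositions 4.1 and 4.5, Theorem 1.6]{ENO2}.

\begin{prop}\label{closure}
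The class of weakly group-theoretical categories is closed under subcategories, Deligne products, Drinfeld centers, images of surjective tensor functors, $G$-extensions and $G$-equivariantizations. The same holds for solvable categories, provided that $G$ is solvable. The category $\Rep(G)$ is solvable if and only if $G$ is. Every fusion category of dimension $p^aq^b$, with $p$ and $q$ prime, is solvable.
\end{prop}

Let $\mC$ be braided, with a Tannakian subcategory $\Rep(G)$ whose centralizer in $\mC$ is $\mD$. By \cite[Section 4]{DGNO}, $\mC$ is the $G$-equivariantization of a fusion category $\mC_G$ of dimension $\dim\mC/|G|$. The category $\mC_G$ is an extension of the braided category $\mD_G$ by a subgroup of $G$. The subcategories between $\Rep(G)$ and $\mD$ correspond to the $G$-stable subcategories of $\mD_G$, and the correspondence divides dimensions by $|G|$. When $\Rep(G)$ is a maximal Tannakian subcategory, $\mD_G$ is the \textbf{core} of $\mC$, and we call $G$ a \textbf{gauge group} of $\mC$.

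\begin{theorem}[Natale {\cite[Theorem 1.1]{Na}}]\label{core}
The core of a weakly group-theoretical braided fusion category is either pointed or the Deligne product of a pointed category and an Ising category.
\end{theorem}

By Deligne's theorem \cite{De}, a symmetric fusion category has the fusion rules of $\Rep(G)$ for a finite group $G$. It has a largest Tannakian subcategory, of index at most $2$.

\subsection{Centralizers}\label{centralizers}

A weakly integral braided fusion category $\mC$ is a braided subcategory of its Drinfeld center $\mZ=\mZ(\mC)$. The center is weakly integral, so it has a spherical structure with dimensions $d_X$ \cite[Propositions 8.23 and 8.24]{ENO}, and with this structure it is modular. \emph{Throughout, $\mA'$ denotes the centralizer of $\mA$ in $\mZ$.}

Let $(s_{XY})$ be the symmetric $S$-matrix of $\mZ$, normalized by $s_{\one Y}=d_Y$. The characters of the fusion ring of $\mZ$ are the maps $\chi_Y(X)=s_{XY}/d_Y$ for $Y\in\Irr(\mZ)$, and $\sum_X|\chi_Y(X)|^2=\dim\mZ/d_Y^2$. By \cite[Sections 2 and 3]{Mu}, for each subcategory $\mA\subset\mZ$ we have $\mA''=\mA$ and $\dim\mA\cdot\dim\mA'=\dim\mZ$, and
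\begin{equation}\label{muger}
\frac{1}{\dim\mA}\sum_{X\in\Irr(\mA)}d_X\,\chi_Y(X)=\begin{cases}1&\text{if }Y\in\mA',\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular, taking centralizers reverses inclusions and exchanges $\cap$ with $\vee$.

\subsection{Quotients of fusion rules}

Let $\mC$ be a braided fusion category. Its complexified fusion ring $K(\mC)$ is a commutative semisimple algebra. Everything in this subsection depends only on this algebra and its basis $\Irr(\mC)$. Let $\tau$ be the functional giving the coefficient of $\one$. For each subcategory $\mB$, the orthogonality relations give
\begin{equation}\label{plancherel}
\tau|_{K(\mB)}=\sum_\chi\frac{\chi}{f_\chi},\qquad f_\chi=\sum_{X\in\Irr(\mB)}|\chi(X)|^2,
\end{equation}
where $\chi$ runs over the characters of $K(\mB)$.

For a subcategory $\mA$ put $e_\mA=\frac{1}{\dim\mA}\sum_{X\in\Irr(\mA)}d_XX$. This is an idempotent, and $Xe_\mA=d_Xe_\mA$ for $X\in\mA$. Two simple objects $X,Y$ lie in the same \textbf{$\mA$-coset} if $X^*\otimes Y$ has a simple summand in $\mA$. The algebra $K(\mA)$ preserves the span of each coset $O$, and $e_\mA$ acts on this span by a matrix with positive entries. For $X\in O$, both $e_\mA X$ and $\sum_{Y\in O}d_YY$ are positive fixed vectors of that matrix, so they are proportional. Comparing dimensions, we get
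\[
\frac{e_\mA X}{d_X}=\frac{1}{\dim O}\sum_{Y\in O}d_YY=:b_O .
\]

For $\mA\subset\mB$, the \textbf{quotient} $\mB\q\mA$ is the algebra $e_\mA K(\mB)$ together with its basis $\{b_O\}$, indexed by the $\mA$-cosets in $\Irr(\mB)$. The unit is $e_\mA$, and each product $b_Ob_{O_1}$ is a convex combination of basis elements. An isomorphism of quotients is an algebra isomorphism that matches the bases. The characters of $\mB\q\mA$ are the characters $\chi$ of $K(\mB)$ with $\chi(e_\mA)=1$.

\begin{definition}
The \textbf{order} of $\mB\q\mA$ is $\dim\mB/\dim\mA$. Its \textbf{weights} and \textbf{dual weights} are the numbers
\[
w(O)=\frac{\dim O}{\dim\mA},\qquad w^*(\chi)=\frac{\dim\mB}{f_\chi},
\]
where $O$ runs over its cosets and $\chi$ over its characters. The quotient is \textbf{balanced} if these two lists agree as multisets.
\end{definition}

These notions are invariant under isomorphism. Indeed, applying $\tau$ shows that $e_\mA$ occurs in $b_Ob_{O_1}$ only for $O_1=O^*$, and then with coefficient $1/w(O)$. In particular $w(O)\geq1$. The order is $\sum_Ow(O)$. Finally, $\chi(X)=d_X\chi(b_O)$ for $X\in O$, so $w^*(\chi)$ is the order divided by $\sum_Ow(O)|\chi(b_O)|^2$.

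\begin{lemma}\label{lattice}
Let $\mA,\mB,\mD$ be subcategories of $\mC$.
\begin{enumerate}
\item If $\mA\subset\mD$, then $(\mA\vee\mB)\cap\mD=\mA\vee(\mB\cap\mD)$.
\item $(\mA\vee\mB)\q\mA\cong\mB\q(\mA\cap\mB)$.
\item If $\mA\subset\mB$ and $\mB\q\mA$ has order $2$, then $\mB$ is a $\ZZ_2$-extension of $\mA$.
\end{enumerate}
\end{lemma}

\begin{proof}
By commutativity, the simple objects of $\mA\vee\mB$ are the summands of the products $X\otimes Y$ with $X\in\Irr(\mA)$ and $Y\in\Irr(\mB)$. If such a summand $W$ lies in $\mD\supset\mA$, then $Y\subset X^*\otimes W$ lies in $\mD$ too. This proves (1).

Multiplication by $e_\mA$ is an algebra map from $\mB\q(\mA\cap\mB)$ to $(\mA\vee\mB)\q\mA$, and it sends $e_{\mA\cap\mB}Y/d_Y$ to $e_\mA Y/d_Y$. Every $\mA$-coset in $\mA\vee\mB$ meets $\Irr(\mB)$. For $Y,Y_1\in\Irr(\mB)$, a summand of $Y^*\otimes Y_1$ lies in $\mA$ if and only if it lies in $\mA\cap\mB$. So the map is a bijection on bases, which proves (2).

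In (3) the weights are at least $1$ and add up to $2$. Thus there is a single non-trivial coset $O$, and $w(O)=1$. Then $b_O^2=e_\mA$, so the two cosets define a grading.
\end{proof}

We say that $\mB$ \textbf{covers} $\mA$ if $\mA\subsetneq\mB$ and no subcategory lies strictly between them. In that case $\mB\q\mA$ is a \textbf{chief factor} of $\mC$. The subcategories between $\mA$ and $\mB$ correspond to the subsets of $\{b_O\}$ that span unital subalgebras, so the covering property is invariant under isomorphism of quotients. By Lemma \ref{lattice}, the lattice of subcategories is modular and perspective intervals have isomorphic quotients. The Jordan--H\"older theorem for modular lattices now gives the following.

\begin{prop}\label{JH}
Any two maximal chains of subcategories of $\mC$ have the same chief factors, up to isomorphism and counted with multiplicity. In particular, every chief factor of $\mC$ occurs in every maximal chain.
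\end{prop}

\section{Chief Factors}

Weakly integral braided categories have chief factors of three kinds. Some come from finite groups, some are dual to those, and the rest are balanced.

\subsection{Duality}

\begin{lemma}\label{duality}
Let $\mZ$ be as in subsection \ref{centralizers}, and let $\mA\subset\mB\subset\mZ$. The dual weights of $\mB\q\mA$ are the weights of $\mA'\q\mB'$. Likewise, the weights of $\mB\q\mA$ are the dual weights of $\mA'\q\mB'$.
\end{lemma}

\begin{proof}
Every character of $K(\mB)$ extends to $K(\mZ)$. So by \eqref{muger} the characters of $\mB\q\mA$ are the restrictions of the $\chi_Y$ with $Y\in\Irr(\mA')$. For simple $X,Y\in\mZ$, equation \eqref{muger} and the symmetry of $s$ give
\[
\chi_X\Bigl(\frac{e_{\mB'}Y}{d_Y}\Bigr)=\begin{cases}\chi_Y(X)/d_X&\text{if }X\in\mB''=\mB,\\0&\text{otherwise.}\end{cases}
\]
The $\chi_X$ separate the elements of $K(\mZ)$. Hence $\chi_Y$ and $\chi_{Y_1}$ agree on $K(\mB)$ if and only if $Y$ and $Y_1$ lie in the same $\mB'$-coset. This matches the characters $\chi$ of $\mB\q\mA$ with the cosets $O$ of $\mA'\q\mB'$.

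Now restrict the identity $\tau=\sum_Yd_Y^2\chi_Y/\dim\mZ$ to $K(\mB)$ and compare with \eqref{plancherel}. We obtain $1/f_\chi=\dim O/\dim\mZ$, and therefore
\[
w^*(\chi)=\frac{\dim\mB\cdot\dim O}{\dim\mZ}=\frac{\dim O}{\dim\mB'}=w(O).
\]
The second assertion is the first one applied to $\mB'\subset\mA'$.
\end{proof}

\subsection{Chief factors from finite groups}

The subcategories of $\Rep(G)$ are the categories $\Rep(G/N)$ with $N$ normal. So its chief factors are the quotients $\Rep(G/N_2)\q\Rep(G/N_1)$, where $M=N_1/N_2$ is a chief factor of the group $G$. Consider the conjugation action of $G$ on $M$. Let $\Cl(M)$ be the list of sizes of the orbits on $M$. Let $\Wt(M)$ be the list of the numbers $|\Omega|\,\theta(1)^2$, where $\Omega$ runs over the orbits on $\Irr(M)$ and $\theta\in\Omega$. Both lists depend on the action, and both add up to $|M|$.

\begin{lemma}\label{repG}
The chief factor of $\Rep(G)$ attached to $M$ has order $|M|$, weights $\Wt(M)$ and dual weights $\Cl(M)$.
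\end{lemma}

\begin{proof}
We may assume $N_2=1$. Two irreducible characters of $G$ lie in the same $\Rep(G/M)$-coset exactly when their restrictions to $M$ share a constituent. By Clifford's theorem, the cosets therefore correspond to the orbits $\Omega$. Fix $\theta\in\Omega$ and write $\theta^G=\sum_\psi m_\psi\psi$. The $\psi$ that occur form the coset, and $\psi(1)=m_\psi|\Omega|\theta(1)$. Hence
\[
\sum_\psi\psi(1)^2=|\Omega|\,\theta(1)\,\theta^G(1)=|\Omega|\,\theta(1)^2\,|G/M|,
\]
which gives the weights. The characters of the fusion ring are the evaluations at conjugacy classes $g^G$, with $f=|C_G(g)|$. Such an evaluation equals $1$ on $e_{\Rep(G/M)}$ exactly when $g\in M$. Its dual weight is then $|G|/|C_G(g)|=|g^G|$.
\end{proof}

An abelian chief factor of a group has prime power order. A non-abelian one is a power $T^k$ of a non-abelian simple group, whose factors are permuted transitively by $G$. By \cite[Theorem 6.1]{KLST}, if two such powers satisfy $|T^k|=|T_1^{l}|$, then $k=l$ and either $T\cong T_1$ or $\{T,T_1\}$ is one of the pairs
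\begin{equation}\label{pairs}
\{PSL_4(2),\,PSL_3(4)\},\qquad\{PSp_{2n}(q),\,\Omega_{2n+1}(q)\}\quad(n\geq3,\ q\text{ odd}).
\end{equation}

\begin{lemma}\label{unbalanced}
Let $M$ and $M_1$ be non-abelian chief factors of finite groups $G$ and $G_1$. Then $\Wt(M)\neq\Cl(M_1)$. In particular, the chief factor of $\Rep(G)$ attached to $M$ is not balanced.
\end{lemma}

\begin{proof}
Write $M=T^k$ and suppose that $\Wt(M)=\Cl(M_1)$. Then $|M|=|M_1|$.

First let $T$ be a group of Lie type in characteristic $p$, other than the Tits group. Its Steinberg character $\mathrm{St}$ has degree a non-trivial power of $p$ and is invariant under $\Aut(T)$, see \cite{Fe}. So $\mathrm{St}^{\otimes k}$ is a $G$-invariant character of $M$, and $\Wt(M)$ contains a power $p^a>1$. Some $g\in M_1$ therefore has a $G_1$-orbit of size $p^a$. Then $g\neq1$, and the size of its $M_1$-class divides $p^a$. A non-trivial coordinate of $g$ is thus an element of a non-abelian simple group whose class has prime power size. This contradicts Burnside's theorem \cite[Theorem 3.9]{Is}.

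By the classification of finite simple groups, the remaining $T$ are alternating groups, sporadic groups and the Tits group. They do not occur in \eqref{pairs}, so $M_1\cong M$. For these groups the largest prime divisor $p$ of $|T|$ divides $|\Aut(T)|$ exactly once. This follows from Bertrand's postulate for the alternating groups, and from the orders listed in \cite{Atlas} for the others. By the It\^o--Michler theorem \cite{Mi}, a prime dividing no irreducible character degree has a normal Sylow subgroup. So $T$ has an irreducible character $\psi$ with $p\mid\psi(1)$. The orbit of $\psi^{\otimes k}$ contributes a multiple of $p^{2k}$ to $\Wt(M)$. On the other hand, every member of $\Cl(M_1)$ divides $|\Aut(M_1)|=|\Aut(T)|^k\,k!$. The exponent of $p$ in $k!$ is less than $k$, so this number is not divisible by $p^{2k}$. We again have a contradiction.
\end{proof}

\subsection{Balanced chief factors}

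\begin{prop}\label{atoms}
Let $\mC$ be a weakly integral braided fusion category, and let $\mE$ be a maximal symmetric subcategory of $\mC$. Let $\mF_1,\dots,\mF_r$ be the subcategories of $\mC\cap\mE'$ that cover $\mE$. Then each $\mF_i\q\mE$ is balanced, and
\[
\mC\cap\mE'=\mE\vee\mF_1\vee\dots\vee\mF_r .
\]
\end{prop}

\begin{proof}
Let $\mF$ be any subcategory with $\mE\subset\mF\subset\mC\cap\mE'$. Then $\mF\cap\mF'$ is a symmetric subcategory of $\mC$ containing $\mE$. By maximality, and then by taking centralizers,
\begin{equation}\label{complement}
\mF\cap\mF'=\mE,\qquad\mF\vee\mF'=\mE'.
\end{equation}
Lemma \ref{lattice}(2) gives $\mF\q\mE\cong\mE'\q\mF'$, so these two quotients have the same weights. By Lemma \ref{duality}, the weights of $\mE'\q\mF'$ are the dual weights of $\mF\q\mE$. Hence $\mF\q\mE$ is balanced.

Put $\mN=\mE\vee\mF_1\vee\dots\vee\mF_r$. We have $\mE\subset\mC\cap\mN'\subset\mC\cap\mE'$. If the first inclusion were strict, then $\mN'$ would contain some $\mF_i$. This would give $\mF_i\subset\mN\cap\mN'$, contrary to \eqref{complement} for $\mN$. So $\mC\cap\mN'=\mE$. By \eqref{complement} and Lemma \ref{lattice}(1),
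\[
\mC\cap\mE'=\mC\cap(\mN\vee\mN')=\mN\vee(\mC\cap\mN')=\mN.\qedhere
\]
\end{proof}

\section{Property F for Weakly Group-Theoretical Fusion Rules}

\begin{theorem}\label{main}
A braided fusion category $\mC$ is weakly group-theoretical if and only if it is weakly integral and every balanced chief factor of $\mC$ has prime power order. In particular, whether $\mC$ is weakly group-theoretical depends only on its fusion rules.
\end{theorem}

\begin{proof}
Suppose that $\mC$ is weakly group-theoretical. Then it is weakly integral, and $\mZ=\mZ(\mC)$ is weakly group-theoretical. Every chief factor of $\mC$ is a chief factor of $\mZ$, so it suffices to examine the latter.

Choose a maximal Tannakian subcategory $\Rep(G)\subset\mZ$. By Theorem \ref{core}, the pointed part of the core $(\Rep(G)')_G$ has index at most $2$. This part is $G$-stable, so it corresponds to a subcategory $\mP$ in a chain
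\[
\Vect\subset\Rep(G)\subset\mP\subset\Rep(G)'\subset\mZ .
\]
Refine this chain to a maximal one. By Proposition \ref{JH}, each chief factor of $\mZ$ is isomorphic to a factor in one of the four segments.
\begin{enumerate}
\item A factor between $\Vect$ and $\Rep(G)$ has order $|M|$, weights $\Wt(M)$ and dual weights $\Cl(M)$, for a chief factor $M$ of $G$. This is Lemma \ref{repG}.
\item A factor between $\Rep(G)$ and $\mP$ corresponds to a pair $A_1<A_2$ of $G$-stable subgroups of the abelian group of invertible objects of the core, with no $G$-stable subgroup in between. So $A_2/A_1$ is a simple $G$-module, and the order $|A_2/A_1|$ is a prime power.
\item A factor between $\mP$ and $\Rep(G)'$ has order $2$.
\item A factor between $\Rep(G)'$ and $\mZ$ has the form $\mA'\q\mB'$, where $\mB\q\mA$ is a chief factor of $\Rep(G)$. By Lemma \ref{duality} it has order $|M|$, weights $\Cl(M)$ and dual weights $\Wt(M)$, for a chief factor $M$ of $G$.
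\end{enumerate}
A factor whose order is not a prime power must therefore arise in (1) or (4), with $M$ non-abelian. By Lemma \ref{unbalanced} it is not balanced.

Conversely, suppose that $\mC$ is weakly integral and that its balanced chief factors have prime power order. Take $\mE$ and $\mF_1,\dots,\mF_r$ as in Proposition \ref{atoms}. Let $\mE_0\cong\Rep(G)$ be the largest Tannakian subcategory of $\mE$, so that $\dim\mE$ is $|G|$ or $2|G|$.

Each $\mF_i\q\mE$ is a balanced chief factor, so its order is a prime power $p^a$. The de-equivariantization $(\mF_i)_G$ then has dimension $p^a$ or $2p^a$, and is solvable by Proposition \ref{closure}. Hence its equivariantization $\mF_i$ is weakly group-theoretical. So is $\mE$, since $\dim\mE_G\leq2$. The braiding makes the tensor product
\[
\mE\boxtimes\mF_1\boxtimes\dots\boxtimes\mF_r\longrightarrow\mC
\]
into a tensor functor, and its image is $\mC\cap\mE'$ by Proposition \ref{atoms}. Thus $\mC\cap\mE'$ is weakly group-theoretical.

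The quotient $\mE_0'\q\mE'$ has order $\dim\mE/\dim\mE_0$, which is $1$ or $2$. By Lemma \ref{lattice}(3), $\mE_0'$ is graded by a group of that order, with trivial component $\mE'$. Restricting the grading shows that $\mC\cap\mE_0'$ is an extension of $\mC\cap\mE'$, so it is weakly group-theoretical. The same then holds for its image $(\mC\cap\mE_0')_G$. Finally, $\mC_G$ is an extension of this image, and $\mC$ is the equivariantization of $\mC_G$. By Proposition \ref{closure}, $\mC$ is weakly group-theoretical.
\end{proof}

\begin{cor}\label{propF}
Let $\mC$ be a braided fusion category with the same fusion rules as some weakly group-theoretical braided fusion category. Then $\mC$ has property $F$. If $\mC$ is modular with positive dimensions, then its projective mapping class group representations have finite image as well.
\end{cor}

\begin{proof}
By Theorem \ref{main}, $\mC$ is weakly group-theoretical. For such categories the first assertion is \cite[Theorem 7.2]{GN}, and the second is the main theorem of \cite{LR1}.
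\end{proof}

The next corollary answers the question of \cite{EN} for braided categories.

\begin{cor}\label{solvable}
A braided fusion category $\mC$ is solvable if and only if all of its chief factors have prime power order.
\end{cor}

\begin{proof}
If $\mC$ is solvable, then so are $\mZ(\mC)$ and its Tannakian subcategories. The group $G$ in the first half of the proof of Theorem \ref{main} is then solvable. So all the factors listed there have prime power order.

Conversely, suppose that all chief factors have prime power order. Multiplying their orders along a maximal chain shows that $\mC$ is weakly integral. So $\mC$ is weakly group-theoretical by Theorem \ref{main}, and its core is solvable by Theorem \ref{core}. A gauge group $G$ of $\mC$ is solvable by Lemma \ref{repG}. Since $\mC$ is the $G$-equivariantization of an extension of its core by a subgroup of $G$, it is solvable.
\end{proof}

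\begin{cor}\label{center}
Whether an arbitrary fusion category $\mA$ is weakly group-theoretical, and whether it is solvable, are determined by the fusion rules of $\mZ(\mA)$.
\end{cor}

\begin{proof}
The forgetful functor $\mZ(\mA)\to\mA$ is surjective. By Proposition \ref{closure}, each property therefore holds for $\mA$ if and only if it holds for $\mZ(\mA)$. Now apply Theorem \ref{main} and Corollary \ref{solvable}.
\end{proof}

By Proposition \ref{JH}, the criterion need only be checked along one maximal chain. Two tables illustrate this.

\medskip
\textbf{$15$-metaplectic fusion rules.} We use the notation of \cite[Section 3.1]{GRR}. The chain $\Vect\subset\langle Z\rangle\subset\langle Y_5\rangle\subset\langle Y_1\rangle\subset\mC$ is maximal, and its factors are as follows.
\[
\begin{array}{c|ccc}
\text{factor}&\text{order}&\text{weights}&\text{dual weights}\\\hline
\langle Z\rangle\q\Vect&2&1,1&1,1\\
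\langle Y_5\rangle\q\langle Z\rangle&3&1,2&1,2\\
\langle Y_1\rangle\q\langle Y_5\rangle&5&1,2,2&1,2,2\\
\mC\q\langle Y_1\rangle&2&1,1&1,1
\end{array}
\]
All orders are prime, so every braided category with these rules is solvable and has property $F$. For general $N$, the $N$-metaplectic rules contain, with index $2$, the fusion rules of a solvable group \cite[Section 3]{GRR}. The same conclusion follows.

\medskip
\textbf{The fusion rules of $\mZ=\mZ(\Rep(S_5))$.} Here $\Rep(S_5)$ is its own centralizer, and we obtain the following factors.
\[
\begin{array}{c|ccc}
\text{factor}&\text{order}&\text{weights}&\text{dual weights}\\\hline
\Rep(\ZZ_2)\q\Vect&2&1,1&1,1\\
\Rep(S_5)\q\Rep(\ZZ_2)&60&1,16,18,25&1,15,20,24\\
\Rep(\ZZ_2)'\q\Rep(S_5)&60&1,15,20,24&1,16,18,25\\
\mZ\q\Rep(\ZZ_2)'&2&1,1&1,1
\end{array}
\]
The two factors of order $60$ are not balanced. Every braided category with these rules is therefore weakly group-theoretical and has property $F$, and none of them is solvable.

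\section{Recovering the Gauge Group}

The fusion rules cannot determine a gauge group completely. For an odd prime $p$, the pointed modular categories attached to the hyperbolic and the anisotropic plane over $\mathbb{F}_p$ have the same fusion rules, while their gauge groups are $\ZZ_p$ and the trivial group. We show that only abelian chief factors can be lost in this way. This parallels the theorem of \cite{KLST} that the integral group ring of a finite group determines its chief factors.

\begin{lemma}\label{identify}
Let $M$ and $M_1$ be non-abelian chief factors of finite groups $G$ and $G_1$. If $\Wt(M)=\Wt(M_1)$, then $M\cong M_1$.
\end{lemma}

\begin{proof}
Since $|M|=|M_1|$, we need only exclude the case $M=T^k$, $M_1=T_1^k$ with $\{T,T_1\}$ one of the pairs \eqref{pairs}. Let $\mu(T)$ be the least degree of a non-trivial irreducible character of $T$.

Suppose that $\theta\in\Irr(M)$ has exactly $j\geq1$ non-trivial tensor factors. Since $G$ permutes the $k$ factors transitively, the orbit of $\theta$ has at least $k/j$ elements. Its weight is therefore at least $(k/j)\mu(T)^{2j}\geq k\mu(T)^2$. A character with a single non-trivial factor has an orbit of at most $k|\Out(T)|$ elements. So the least member of $\Wt(M)$ other than $1$ lies between $k\mu(T)^2$ and $k|\Out(T)|\mu(T)^2$. It suffices to order each pair so that
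\[
|\Out(T)|\,\mu(T)^2<\mu(T_1)^2 .
\]

For $T=PSL_4(2)$ and $T_1=PSL_3(4)$, this inequality reads $2\cdot7^2<20^2$, by \cite{Atlas}.

Now let $T=PSp_{2n}(q)$ and $T_1=\Omega_{2n+1}(q)$, with $q=p^f$ odd and $n\geq3$. We have $|\Out(T)|=2f$, and a Weil character gives $\mu(T)\leq(q^n+1)/2$. So the left side is less than $fq^{2n}$. By \cite{LS} we have $\mu(T_1)\geq q^{n-1}(q^{n-1}-1)>(q-1)q^n$, except for $\Omega_7(3)$, where $\mu(T_1)\geq27$. In both cases $\mu(T_1)^2\geq fq^{2n}$.
\end{proof}

\begin{theorem}\label{gauge}
Let $\mC$ and $\mD$ be weakly integral braided fusion categories with the same fusion rules, and let $G$ and $H$ be gauge groups of $\mC$ and $\mD$. Then $G$ and $H$ have the same non-abelian chief factors, up to isomorphism and counted with multiplicity.
\end{theorem}

\begin{proof}
Say that a chief factor of $\mC$ has \emph{type $M$} if it has weights $\Wt(M)$ and dual weights $\Cl(M)$, where $M$ is a non-abelian chief factor of some finite group. By Lemma \ref{identify}, the type is unique up to isomorphism when it exists. By Proposition \ref{JH}, the list of types occurring in a maximal chain depends only on the fusion rules. We show that it is the list of non-abelian chief factors of $G$.

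Choose a maximal symmetric subcategory $\mE$ of $\mC$ containing $\Rep(G)$. Since $\Rep(G)$ is maximal Tannakian, it has index at most $2$ in $\mE$. We refine the chain
\[
\Vect\subset\Rep(G)\subset\mE\subset\mC\cap\mE'\subset\mC .
\]
By Lemma \ref{repG}, the first segment contributes one factor of type $M$ for each non-abelian chief factor $M$ of $G$. The other factors in the first two segments have prime power order, so they have no type.

By Proposition \ref{atoms}, the third segment can be refined by adjoining the $\mF_i$ one at a time. By Lemma \ref{lattice}(2), each proper step has a quotient isomorphic to some $\mF_i\q\mE$. These quotients are balanced, so they have no type by Lemma \ref{unbalanced}.

Finally, let $\mB\q\mA$ be a chief factor with $\mC\cap\mE'\subset\mA\subset\mB\subset\mC$. Lemma \ref{lattice}(1) gives $\mB\cap(\mA\vee\mE')=\mA$, and hence
\[
\mB\q\mA\cong(\mB\vee\mE')\q(\mA\vee\mE').
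\]
The centralizers of the two categories on the right form a covering pair in $\mE$, which has the fusion rules of a finite group. By Lemmas \ref{duality} and \ref{repG}, the weights of $\mB\q\mA$ are $\Cl(M_1)$ for some chief factor $M_1$ of that group. If $M_1$ is abelian, the order is a prime power. If it is not, Lemma \ref{unbalanced} applies. In either case $\mB\q\mA$ has no type.
\end{proof}

\section{Conclusions and Speculations}

The fusion rings of braided fusion categories fall into two classes, and dimensions and character tables tell them apart. In the first class every braided categorification is weakly group-theoretical, all have property $F$, and all share the non-abelian chief factors of their gauge groups. In the second class no braided categorification is weakly group-theoretical. Two braided categories with the same fusion rules, only one of which has property $F$, would have to belong to the second class. We have not excluded such a pair.

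Etingof, Nikshych and Ostrik asked whether every weakly integral fusion category is weakly group-theoretical \cite[Question 2]{ENO2}. An affirmative answer would give property $F$ for all weakly integral braided categories. By Theorem \ref{main}, applied to Drinfeld centers, the answer is affirmative if and only if every balanced chief factor of every weakly integral modular category has prime power order. A counterexample therefore could not arise from new associativity or braiding constraints on the fusion rules of a weakly group-theoretical modular category. Its center would need new fusion rules.

Our proof uses the braiding on both categories being compared. It does not show, for instance, that every fusion category with the fusion rules of $\Rep(G)$ is weakly group-theoretical, and it would be interesting to know whether the braiding can be dropped. One may also ask for a proof of Lemma \ref{unbalanced} that avoids the classification of finite simple groups. Such an argument might adapt to simple integral modular categories, whose fusion rings are always balanced.

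\end{document}
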